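\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\avg}{\operatorname{avg}}

\begin{document}
\title{Long induced directed paths with a forbidden\\ transitive tournament of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choi, Lidick\'y and Pfender found the maximum density of induced directed four-vertex paths in oriented graphs with no transitive triangle. For all sufficiently long paths, we replace the triangle by a transitive tournament of any order, or drop the restriction, and solve the problem exactly for every number of vertices. In particular, their conjecture that iterated balanced blow-ups of the directed $(k+1)$-cycle contain the most induced directed $k$-vertex paths holds for graphs of every order when $k$ is large. We also show that this exact statement is false for $k=3,4,5,7,8$.
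\end{abstract}

All graphs in this paper are oriented unless we say otherwise. We write $\vec P_k$, $\vec C_k$ and $\vec T_k$ for the directed path, the directed cycle and the transitive tournament on $k$ vertices, and $\vec P_k(G)$ for the number of induced copies of $\vec P_k$ in $G$. A member of a family $\cG$ is \emph{extremal} if it maximizes this number among the members of the same order. The \emph{inducibility} of $\vec P_k$ in $\cG$ is
\[
I(\vec P_k,\cG)=\lim_{n\to\infty}\ \max_{G\in\cG,\ |G|=n}\vec P_k(G)\Big/\binom nk .
\]
We omit $\cG$ when it contains all oriented graphs. Let $\cT_\omega$ be the family of $\vec T_{\omega+1}$-free graphs.

The graph $\vec C_{k+1}[G_0,\dots,G_k]$ consists of disjoint graphs $G_i$, its \emph{parts}, and all arcs from $G_i$ to $G_{i+1}$ for $i\in\mathbb Z_{k+1}$. A vertex \emph{distinguishes} two others if its relations to them (in-neighbor, out-neighbor or non-neighbor) differ. A directed path is connected and has in- and out-degrees at most one, so it has the following property.
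\begin{itemize}
\item[(P)] If an induced directed path has at least two vertices in a set $A$ and is not contained in $A$, then one of its vertices outside $A$ distinguishes two of its vertices in $A$.
\end{itemize}
Consequently, with $e_k$ denoting the elementary symmetric polynomial of degree $k$,
\begin{equation}\label{eq:count}
\vec P_k\big(\vec C_{k+1}[G_0,\dots,G_k]\big)=e_k(|G_0|,\dots,|G_k|)+\sum_i\vec P_k(G_i).
\end{equation}
Such a graph is an \emph{iterated balanced blow-up} of $\vec C_{k+1}$ if its part sizes differ by at most one and every part with at least $k$ vertices is again an iterated balanced blow-up. Arcs inside smaller parts play no role. When $(k+1)^j$ divides $n$, the \emph{$j$-fold blow-up} on $n$ vertices has equal parts that are $(j-1)$-fold blow-ups, and a $0$-fold blow-up has no arcs.

Inducibility was introduced for undirected graphs by Pippenger and Golumbic~\cite{PG}, who conjectured that iterated blow-ups are optimal for cycles of length at least five. The pentagon was settled in~\cite{BHLP}, and general bounds were given in~\cite{HT,KNV}. Choi, Lidick\'y and Pfender~\cite{CLP} used flag algebras to prove that $I(\vec P_4,\cT_2)=24/125$, and that the balanced blow-up of $\vec C_5$ is the only extremal graph when $n$ is large or divisible by $5$. They also found $I(\vec P_k,\cT_2)$ for $k=5,6$. They excluded $\vec T_3$ as a first step towards the following conjecture.

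\begin{conjecture}[\cite{CLP}]\label{conj}
Among all oriented graphs of order $n$, an iterated balanced blow-up of $\vec C_{k+1}$ has the most induced copies of $\vec P_k$. In particular, $I(\vec P_k)=k!/((k+1)^{k-1}-1)$.
\end{conjecture}

For $k=4$, Bo\.zyk, Grzesik and Kielak~\cite{BGK} obtained an upper bound of about $0.193552$, against the conjectured $6/31\approx0.193548$. Very recently, Lu, Zhang and Zhao~\cite{LZZ} proved the Pippenger--Golumbic conjecture for long cycles, and the preprint~\cite{long} treats the inducibility of long undirected paths as well as cycles. An upper bound for undirected paths applies to directed ones, so we claim no novelty for the limiting value in Conjecture~\ref{conj} when $k$ is large. That value does not determine the maximum under a restriction, or the exact maximum for a general $n$. These are the questions we answer.

A \emph{clone} of a vertex is a new vertex with the same in- and out-neighbors. A family is \emph{closed} if it is closed under deleting vertices and adding clones. Every family defined by forbidding tournaments is closed.

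\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$ such that the following holds for all $n>k\ge k_0$. If $\cG$ is a closed family containing $\vec C_{k+1}$, then every extremal graph of order $n$ in $\cG$ has the form $\vec C_{k+1}[G_0,\dots,G_k]$, where
\[
\Big||G_i|-\frac n{k+1}\Big|<\max\Big\{1,\frac n{10(k+1)}\Big\}\qquad\text{for all }i.
\]
\end{theorem}

Since $k_0$ depends on neither $\cG$ nor $n$, the theorem can be applied again inside the parts. Let $f_\omega(n)$ be the maximum of $\vec P_k(G)$ over the graphs of order $n$ in $\cT_\omega$. Clearly $f_\omega(n)=0$ if $\omega=1$ or $n<k$, and $f_\omega(k)=1$ for $\omega\ge2$.

\begin{theorem}\label{thm:T}
Let $k$ be sufficiently large. For all $\omega\ge2$ and $n>k$,
\begin{equation}\label{eq:rec}
f_\omega(n)=\max\Big\{e_k(n_0,\dots,n_k)+\sum_i f_{\omega_i}(n_i)\Big\},
\end{equation}
where the maximum is over positive integers with $\sum n_i=n$ and $\omega_i+\omega_{i+1}\le\omega$ for $i\in\mathbb Z_{k+1}$. For every $j\ge1$,
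\[
I(\vec P_k,\cT_{2^j})=k!\sum_{i=1}^j(k+1)^{-i(k-1)}.
\]
Moreover, if $(k+1)^j$ divides $n$, then the $j$-fold blow-up is the only extremal graph of order $n$ in $\cT_{2^j}$.
\end{theorem}

\begin{theorem}\label{thm:all}
If $k$ is sufficiently large, then for every $n\ge k$ the extremal oriented graphs of order $n$ are exactly the iterated balanced blow-ups of $\vec C_{k+1}$.
\end{theorem}

Some lower bound on $k$ is necessary here.

\begin{proposition}\label{prop}
For each $k\in\{3,4,5,7,8\}$, the first assertion of Conjecture~\ref{conj} fails for infinitely many $n$.
\end{proposition}

We do not compute $k_0$, and we do not determine $I(\vec P_4)$.

The proofs are self-contained and use no computer. They start from the vertex-by-vertex count of~\cite{PG}, in a weighted form close to that of~\cite{KNV}, and from Zykov-type cloning, which is also used in~\cite{CLP}. We measure the loss in this count by entropy. When $n=O(k)$ we add a switching argument of Littlewood--Offord type. Section~\ref{sec:stab} finds the local structure of an extremal graph, Section~\ref{sec:exact} proves the three theorems, and Section~\ref{sec:short} proves Proposition~\ref{prop}.

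\section{Stability}\label{sec:stab}

From now on, a \emph{path} is an induced directed path, a \emph{$k$-path} is a path on $k$ vertices, and $m=k+1$. We write $N(v)=N^+(v)\cup N^-(v)$.

If Theorem~\ref{thm:main} is false, there is a sequence of counterexamples $(k,\cG,G)$ with $k\to\infty$. Put $V=V(G)$, $n=|V|$ and $a=\lfloor n/m\rfloor$. Passing to a subsequence, either $a$ is constant (the \emph{bounded case}) or $a\to\infty$ (the \emph{unbounded case}). Asymptotic notation refers to this sequence and is uniform over the vertices and sets involved. We write \emph{whp} for ``with probability $1-o(1)$''. Every statement has a mirror image, obtained by reversing all arcs.

Let $\theta=\log(1+1/a)$ and $\kappa=e^{a\theta}/a$. Both have order $1/a$. The \emph{mass} of a vertex set is $\|A\|=\theta|A|$, and $A\approx A'$ means $\|A\triangle A'\|=o(1)$. In the bounded case, a set of mass $o(1)$ is empty. A set is \emph{$\eta$-normal} if its mass is within $\eta$ of the interval $[a\theta,(a+1)\theta]$. For $\eta=o(1)$, such a set has size $a$ or $a+1$ in the bounded case and mass $1+o(1)$ in the unbounded case.

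Given disjoint sets $A_{-d-1},\dots,A_{d+1}$, a vertex $v$ and an index $|i|\le d$, let
\[
E_i(v)=\big((N^-(v)\triangle A_{i-1})\cup(N^+(v)\triangle A_{i+1})\big)\setminus A_i .
\]
We write $E(v)$ for this set when $v\in A_i$, and we say that $v$ \emph{fits} $A_i$ if $\|E_i(v)\|=o(1)$. The sets form an \emph{$\eta$-chain of radius $d$} if they are $\eta$-normal and $\|E(v)\|\le\eta$ for all $v\in A_i$ with $|i|\le d$. These $A_i$ are its \emph{cells}. A vertex outside a cell that distinguishes two vertices $u,u'$ of the cell lies in $E(u)\cup E(u')$. A \emph{chain} is an $\eta$-chain with $\eta=o(1)$. The set $A_0$ of an $\eta$-chain of radius $2$ is a \emph{central cell}, and $W_\eta$ is the union of all central cells.

The aim of this section is the following lemma.

\begin{lemma}\label{lem:stab}
There is $\eta=o(1)$ such that $\|V\setminus W_\eta\|=o(1)$.
\end{lemma}

We first prove it with $o(m)$ in place of the last $o(1)$. That weaker statement describes how a typical path begins, which sharpens the count enough for a second application of the same argument to give the lemma.

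By convexity,
\begin{equation}\label{eq:secant}
\kappa r\le e^{\theta r}\quad\text{for all integers }r\ge0,\text{ with equality exactly for }r\in\{a,a+1\}.
\end{equation}
Thus the part sizes of a balanced blow-up of $\vec C_m$ have product $\Pi=\kappa^{-m}e^{\theta n}$. With arcless parts, this blow-up belongs to $\cG$. Since $1/r=(2a+1-r)/(a^2+a)$ for $r\in\{a,a+1\}$, the number $M=\vec P_k(G)$ satisfies
\begin{equation}\label{eq:M}
M\ge\Pi\,\frac{(2a+1)m-n}{a(a+1)}\ge\frac{m\Pi}{a+1}.
\end{equation}
In particular, $\kappa^2\Pi=O(\theta M/m)$ and $n\kappa^2\Pi=O(M)$.

\begin{lemma}\label{lem:count}
Let $Q$ be a path and $U$ a vertex set in any oriented graph. Let $\mathcal P$ be a family of paths obtained by appending vertices of $U$ to $Q$, none an initial segment of another. Then $\sum_{P\in\mathcal P}\kappa^{|P|-|Q|}\le e^{\|U\|}$. Also, there are at most $\kappa^{-s-t}e^{\|U\|}$ ways to extend $Q$ by $s$ vertices of $U$ at its start and $t$ at its end.
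\end{lemma}
\begin{proof}
If $Q\in\mathcal P$, the sum is $1$. Otherwise let $R\subseteq U$ be the set of vertices that can be added next. Once one of them is added, no other can be used. By induction, the sum is at most $\kappa|R|e^{\|U\setminus R\|}\le e^{\|U\|}$. The second statement follows by the same induction, extending first at one end and then at the other.
\end{proof}

Let $\xi=x_1\dots x_k$ be a uniformly random $k$-path of $G$. We identify it with its vertex set when convenient.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{itemize}
\item[(a)] For fixed $s$, distinct vertices $v_1,\dots,v_s$ and any $j$, we have $\PP(x_j=v_1\text{ and }v_2,\dots,v_s\in\xi)=O(\theta^s/m)$. Hence $\PP(v_1,\dots,v_s\in\xi)=O(\theta^s)$.
\item[(b)] Every vertex satisfies $\PP(v\in\xi)\ge k/(2n)$. In the unbounded case, $\PP(v\in\xi)=(1+o(1))\theta$.
\item[(c)] Every vertex satisfies $\|N(v)\|=O(1)$.
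\item[(d)] If $\emptyset\ne S\subseteq A\subseteq V$, then $\PP(\xi\cap A=S)\le\lfloor|A|/|S|\rfloor^{-|S|}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Add $a-1$ clones of each of $v_2,\dots,v_s$. By Lemma~\ref{lem:count}, the new graph has at most $e^s\kappa^2\Pi$ $k$-paths with $v_1$ in position $j$. Divide by $a^{s-1}M$.

(b) Replacing $v$ by a clone of $u$ cannot increase the count, so $\PP(u\in\xi)\le\PP(v\in\xi)+\PP(u,v\in\xi)$. The last term is at most $\PP(v\in\xi)$, and it is $O(\theta^2)$. The average of $\PP(u\in\xi)$ over $u$ is $k/n$.

(c) Let $d=\|N(v)\|$. Choose the position of $v$ and its neighbors on the path, and apply Lemma~\ref{lem:count} with $U=V\setminus N(v)$. This gives $\PP(v\in\xi)=O(\theta(d+d^2)e^{-d})$. Now use (b).

(d) Replace $A\setminus S$ by equally many clones of vertices of $S$, distributed as evenly as possible, and use extremality.
\end{proof}

The next three lemmas collect what we need about chains.

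\begin{lemma}\label{lem:unique}
Let $(A_i)$ and $(A'_i)$ be chains of radius at least $1$.
\begin{itemize}
\item[(a)] The vertices $v\notin A_0$ for which $A_{-1}\setminus N^-(v)$ and $A_1\setminus N^+(v)$ both have mass at most $1/4$ form a set of mass $o(1)$.
\item[(b)] If $A_0\cap A'_0\ne\emptyset$, then $A_i\approx A'_i$ for $|i|\le1$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) If $v\notin A_1$, then $v\in E(z)$ for all $z\in A_1\cap N^+(v)$. If $v\in A_1$, the same holds for all $z\in A_{-1}\cap N^-(v)$. Both sets have mass at least $1/4$, so double counting gives the bound.

(b) Let $v\in A_0\cap A'_0$, and suppose that $z\in A_0\cap A'_1$. Up to mass $o(1)$, all of $A'_{-1}\cup A'_2$ distinguishes $v$ from $z$, and so lies in $A_0\setminus\{v,z\}$. The sizes of these sets rule this out. Thus $A'_1$ misses $A_0$, and likewise $A_1$ misses $A'_0$. The two descriptions of $N^+(v)$ now give $A_1\approx A'_1$. By symmetry $A_{-1}\approx A'_{-1}$, and then (a) gives $A_0\approx A'_0$.
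\end{proof}

\begin{lemma}\label{lem:visit}
Let $A$ be a cell of a chain, and let $T$ be a set of at most two vertices with $|T\setminus A|\le1$. Outside an event of probability $o(\theta^{|T|})$, the inclusion $T\subseteq\xi$ implies that no end of $\xi$ lies in $A$, that $\xi\setminus T$ misses $E(u)$ for every $u\in\xi\cap A$, and that $|\xi\cap A|\le1$.
\end{lemma}
\begin{proof}
The first two conclusions follow from Lemma~\ref{lem:basic}(a) by a union bound. Assume that they hold, and let $x_s$ and $x_t$ be the first and last vertices of $\xi$ in $A$. If $s<t$, then both $x_{s-1}$ and $x_{t+1}$ distinguish them. At most one of these two vertices is in $T$, a contradiction.
\end{proof}

Given disjoint sets $A_i$, a \emph{random transversal} consists of independent uniform vertices $y_i\in A_i$. An index $i$ is a \emph{center} for $v$ if $y_{i-1}\to v\to y_{i+1}$ and $v$ has no neighbor $y_c$ with $c\notin\{i-1,i,i+1\}$.

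\begin{lemma}\label{lem:fit}
In the unbounded case, the following hold for every vertex $v$.
\begin{itemize}
\item[(a)] Let the sets $A_i$ be indexed by an interval or by $\mathbb Z_m$, have mass $1+o(1)$, and cover $N(v)$ up to mass $o(1)$. If a random transversal has a center whp, then $v$ fits some $A_i$.
\item[(b)] If the cells $A_{-3},\dots,A_3$ of a chain cover $N(v)$ up to mass $o(1)$, then $v$ fits some $A_i$ with $|i|\le2$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Take two independent transversals, and form a third by choosing each coordinate from one of them with a fair coin. Suppose that the first two have different centers. Then $v$ has a neighbor in the first and a neighbor in the second whose indices are at distance at least $3$. With probability $1/4$, the third transversal contains both and has no center. The third is itself a random transversal, so the centers agree whp. Hence some fixed $i$ is the center whp. By independence of the coordinates, $v$ fits $A_i$.

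(b) We may remove $v$ from the chain. Condition on $v\in\xi$ and use Lemmas~\ref{lem:basic} and~\ref{lem:visit}. Whp $v$ has a predecessor in some $A_s$ and a successor in some $A_t$, where $|s|,|t|\le3$. Also whp, $\xi$ meets each of the seven cells at most once and follows the chain except at $v$. In that event $t\ge s+2$, and $\xi$ meets $A=\{v\}\cup A_{-3}\cup\dots\cup A_3$ exactly in a path
\[
S=y_{-3}\dots y_s\,v\,y_t\dots y_3,\qquad y_i\in A_i.
\]
Let $p=|S|$. By Lemma~\ref{lem:basic}(b,d), a given $S$ has conditional probability at most $(1+o(1))(p/7)^p\theta^{p-1}$. Here $p=7$ if $t=s+2$, and $(p/7)^p\le1/2$ otherwise.

A random transversal contains $S-v$ with probability $(1+o(1))\theta^{p-1}$. It contains at most one such set, because $s$ and $t$ are the first and last indices of neighbors of $v$. If $q$ is the probability that it has a center, we get $1-o(1)\le q+(1-q)/2$. Thus (a) applies.
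\end{proof}

We now measure the loss in Lemma~\ref{lem:count}. For a path $Q$, consider the vertices outside $Q$ whose only neighbor on $Q$ is its last vertex. Let $R(Q)$ consist of those that are out-neighbors of that vertex, and $S(Q)$ of those that are in-neighbors. Put $Q_j=x_1\dots x_{j-1}$ and $R_j=R(Q_j)$. The sets $R_2,\dots,R_k$ are disjoint, and $x_j\in R_j$. Let
\[
Y=V\setminus\big(N(x_1)\cup N(x_2)\cup R_4\cup\dots\cup R_k\big).
\]
The sets $S(x_1\dots x_j)$ with $j\ge3$ are disjoint subsets of $Y$. Define $\gamma(r)=\theta r-\log(\kappa r)\ge0$ and $\rho_j(v)=|R_j|\,\PP(x_j=v\mid Q_j)$, and set
\[
\sigma_j=\E\big[\gamma(|R_j|)+\log\rho_j(x_j)\big],\qquad B^+=\E\|Y\|+\sum_{j=4}^k\sigma_j .
\]
Let $B$ be the sum of $B^+$ and its mirror image.

Given $Q_j$, the expectation of $\log\rho_j(x_j)$ is the average of $\varphi(\rho_j(v))$ over $v\in R_j$, where $\varphi(t)=t\log t-t+1\ge0$. As a function of $t=\theta r$, the quantity $\gamma$ has second derivative $t^{-2}$ and vanishes at $a\theta$ and $(a+1)\theta$. Hence, for $0<\eta<1$,
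\begin{equation}\label{eq:normal}
\PP(R_j\text{ is not $\eta$-normal})=O(\eta^{-2}\sigma_j).
\end{equation}
In particular, $\PP(\|R_j\|<1/4)=O(\sigma_j)$. Moreover, $\|R_j\|=O(1)$, and $1+t=O(\varphi(t))$ for $t\notin[1/2,2]$. Separating the vertices with $\rho_j(v)\in[1/2,2]$ from the others gives the following comparison.
\begin{itemize}
\item[(C)] If $0\le h=O(1)$, then each of $\E\,h(Q_j,x_j)$ and $\E\sum_{v\in R_j}\theta h(Q_j,v)$ is at most a constant times the other, plus $O(\sigma_j)$.
\end{itemize}

\begin{lemma}\label{lem:B}
We have $B=O(1)$. Suppose that $W=W_\eta$ satisfies $\|V\setminus W\|=o(m)$ for some $\eta=o(1)$, and fix for each $u\in W$ a chain $(A_i(u))$ of radius $2$ with $u\in A_0(u)$. Then $B=o(1)$, whp $x_1\in W$ and $x_2\in A_1(x_1)$, and
\begin{equation}\label{eq:start}
\sum_{u\in W}\frac{\Pi}{|A_{-1}(u)|\,|A_0(u)|}\le(1+o(1))M.
\end{equation}
\end{lemma}
\begin{proof}
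For a path $Q=uvw$, let $M(Q)$ count the $k$-paths beginning with $Q$, and put $\overline M(Q)=\kappa^4\Pi e^{-\|N(u)\cup N(v)\|}$. Multiplying the conditional probabilities in the definition of $B^+$ gives $B^+=\E\log(\overline M(Q_4)/M(Q_4))$. By Jensen's inequality, a set $\mathcal Q$ of three-vertex paths with $\PP(Q_4\in\mathcal Q)=p$ contributes at most
\begin{equation}\label{eq:jensen}
p\log\frac{\sum_{Q\in\mathcal Q}\overline M(Q)}{pM}
\end{equation}
to this expectation. The sets $R(u)$ and $R(uv)$ are disjoint subsets of $N(u)\cup N(v)$. Two applications of \eqref{eq:secant} therefore bound the sum of all $\overline M(Q)$ by $n\kappa^2\Pi=O(M)$. So $B=O(1)$.

In the unbounded case, \eqref{eq:start} follows from \eqref{eq:M}, as cells have size $(1+o(1))a$. In the bounded case, Lemma~\ref{lem:unique} shows that distinct central cells $A$ are disjoint and have well-defined, disjoint predecessors $A^-$. Each $A^-$ is a central cell or misses $W$. If there are $\ell$ central cells, the left side of \eqref{eq:start} is therefore at most
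\[
\Pi\Big(\sum_A\frac1{|A|}+o(m)\Big)=\Pi\Big(\frac{(2a+1)\ell-n}{a(a+1)}+o(m)\Big).
\]
Take a $k$-path with $|Y|=O(1)$. All but $O(1)$ central cells meet some $R_j$ and avoid $x_1$, and the path meets the predecessor of each such cell. Thus $\ell\le m+O(1)$, and \eqref{eq:M} gives \eqref{eq:start}.

By Lemma~\ref{lem:basic}(a), whp $x_1\in W$ and $\xi$ misses $E(w)$ for all its vertices $w$ in $A_0(x_1)\cup A_1(x_1)$. By Lemma~\ref{lem:count}, whp $\xi\not\subseteq A_0(x_1)$. Then (P) gives $x_2\in A_1(x_1)$ and $x_3\in A_2(x_1)$. Let $\mathcal Q$ be the set of initial triples of this kind. For such a triple, $N(x_1)\cup N(x_2)$ covers $A_{-1},\dots,A_2$ up to mass $o(1)$, so \eqref{eq:secant} gives
\[
\overline M(Q)\le\frac{(1+o(1))\Pi}{|A_{-1}||A_0||A_1||A_2|}.
\]
By \eqref{eq:start}, the bound \eqref{eq:jensen} for $\mathcal Q$ is at most $o(1)$. For the complement of $\mathcal Q$ it is at most $p\log(O(1)/p)$ with $p=o(1)$. Hence $B=o(1)$.
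\end{proof}

Next we show that most vertices see only a short piece of $\xi$. Call $v\in R_j$, where $j\ge4$, \emph{irregular} if for some $i>j$ either $x_i\to v$, or $x_i\notin N(v)$ and $v\to x_{i+1}$. Let $X_0$ be the union of $Y$, the set of irregular vertices, and the mirror images of these two sets. Let
\[
Z=N(x_1)\cup N(x_2)\cup N(x_{k-1})\cup N(x_k).
\]

\begin{lemma}\label{lem:span}
We have $\E\|X_0\|=O(B)$. Every $v\notin X_0\cup Z$ has a first neighbor $x_s$ and a last neighbor $x_t$ on $\xi$, and they satisfy $x_s\to v\to x_t$ and $1\le t-s\le3$.
\end{lemma}
\begin{proof}
Call step $i\ge4$ \emph{heavy} if the chosen vertex $x_i$ had conditional probability greater than $8\theta$ given $Q_i$. This requires $\rho_i(x_i)>2$ or $\|R_i\|<1/4$, so it has probability $O(\sigma_i)$. For each heavy step, discard the neighbors of $x_i$ and of $x_{i+1}$. The expected discarded mass is $O(B)$.

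Suppose that $v\in R_j$ is irregular and not discarded. Then later steps that are not heavy choose either a vertex of $S(Q_jv)$, or consecutive vertices $y,z$ with $z\in R(Q_jv)$ and $y\in S(Q_jvz)$. A vertex belongs to at most one $R_i$. Hence, given $Q_j$, such steps choose a prescribed vertex with probability at most $8\theta$, and a prescribed consecutive pair with probability at most $64\theta^2$. The expected mass of these vertices $v$ is thus at most a constant times
\[
\sum_{j=4}^{k-1}\E\sum_{v\in R_j}\theta\Big(\|S(Q_jv)\|+\sum_{z\in R(Q_jv)}\theta\|S(Q_jvz)\|\Big).
\]
By (C), used at steps $j$ and $j+1$, this is $O(\E\|Y\|+\sum_{j\ge4}\sigma_j)=O(B)$.

Now let $v\notin X_0\cup Z$. It lies in some $R_{s+1}$, so $x_s\to v$, and symmetrically $v\to x_t$. Since $v$ is not irregular, $v\to x_i$ for $s+2\le i\le t$. By symmetry, $x_i\to v$ for $s\le i\le t-2$. These ranges are disjoint, so $t-s\le3$.
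\end{proof}

Let $0<\eta<1$. For $4\le j\le k-2$, call $v\in R_j$ \emph{deviant} if
\[
\|R(Q_jv)\triangle R_{j+1}\|+\|S(Q_jv)\|>\eta .
\]
Let $X$ be the union of $X_0$, the set of deviant vertices, and its mirror image. Let $\Delta$ be $\|X\|$ plus the number of $j\ge4$ for which $R_j$ is not $\eta$-normal.

\begin{lemma}\label{lem:defect}
If $\eta$ tends to zero sufficiently slowly, then whp $\Delta=o(\eta^2m)$. If $\|V\setminus W_{\eta_1}\|=o(m)$ for some $\eta_1=o(1)$, then the same holds with $o(\eta^2)$ in place of $o(\eta^2m)$.
\end{lemma}
\begin{proof}[Proof in the unbounded case]
By Lemma~\ref{lem:B}, it suffices to show that $\E\Delta=O(\eta^{-2}B)$ when $\eta\ge20\theta$.

Let $4\le j\le k-2$, and suppose that $v\in R_j$ sends no arc to $x_j$ or $x_{j+1}$. Either $v$ is irregular, or its last neighbor on $\xi$ is an in-neighbor of $v$ with index at most $j$. In both cases $v\in X_0$. Applying (C) twice yields
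\begin{equation}\label{eq:nested}
\sum_{j=4}^{k-2}\E\sum_{\substack{v,v'\in R_j\\ v\not\to v'}}\theta^2\,\|R(Q_jv')\setminus R(Q_jv)\|=O(B).
\end{equation}

Consider pairs $v,v'\in R_j$ with $\|R(Q_jv)\triangle R(Q_jv')\|>\eta/2$. If both sets are $(\eta/20)$-normal, then both of their set differences have mass greater than $\eta/6$. One of these differences occurs in \eqref{eq:nested}, because $G$ has no $2$-cycle. The remaining pairs are bounded using (C) and \eqref{eq:normal}. Summed over $j$, the expected number of pairs is therefore $O(\theta^{-2}\eta^{-2}B)$.

By (C), we may replace the sum over $v'$ by the choice $v'=x_j$. So the vertices with $\|R(Q_jv)\triangle R_{j+1}\|>\eta/2$ have expected mass $O(\eta^{-2}B)$. Again by (C), those with $\|S(Q_jv)\|>\eta/2$ have expected mass $O(\eta^{-1}B)$. Lemma~\ref{lem:span} and \eqref{eq:normal} account for the rest of $\Delta$.
\end{proof}

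That argument fails for bounded $a$, since a set of size $a$ can lie properly inside one of size $a+1$. The examples in Section~\ref{sec:short} exploit this. We use instead the fact that the paths being counted all have the same length.

\begin{proof}[Proof in the bounded case]
Now $G$ has bounded degree, and $\Delta$ does not depend on $\eta$ once $\eta<\theta$. Call $v$ a \emph{shortcut} if $x_s\to v\to x_t$ for some $t\ge s+3$, and let $F$ be the number of shortcuts. We first show that, uniformly for integers $b\ge1$,
\begin{equation}\label{eq:F}
\E\min(b,\Delta)=O\big(B+\E\min(b,F)\big).
\end{equation}

Suppose that some vertices of each $R_j$ are marked by a rule depending only on $Q_j$. Let $J$ count the steps $j\ge4$ at which $R_j$ has a marked vertex, and let $J'$ count those at which $x_j$ is marked. Applying (C) to the first $b$ steps of the former kind gives $\E\min(b,J)=O(B+\E\min(b,J'))$. We use two rules.

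First, mark $y\in R_i$ if it has an in-neighbor in some $R_j$ with $j\le i-2$. A marked $x_i$ is adjacent to a shortcut, so $J'=O(F)$.

Second, for $j\le k-2$, mark $v'\in R_j$ if $R(Q_jv)\not\subseteq R(Q_jv')$ for some $v\in R_j$. If $x_j$ is marked, there is a vertex $y\in R(Q_jv)\setminus R_{j+1}$. This vertex lies in $Y$ or is marked by the first rule, and it arises for only $O(1)$ indices $j$.

If $R_j$ has no mark of the second kind, then $R(Q_jv)=R_{j+1}$ for all $v\in R_j$. By (C), the expected number of vertices with $S(Q_jv)\ne\emptyset$ is $O(B)$. Together with Lemma~\ref{lem:span} and \eqref{eq:normal}, this proves \eqref{eq:F}.

It remains to bound $F$. Call a path $P$ \emph{maximal} if $R(P)=\emptyset$, and give it weight $\kappa^{|P|-k}$. By Lemma~\ref{lem:count}, the maximal paths have total weight at most $n\kappa^2\Pi=O(M)$. A \emph{switch} consists of a three-vertex path and a four-vertex path with the same first and last vertices. It is \emph{active} for $P$ if $P$ contains one of the two, replacing it by the other gives a path, and the switch is at distance at least $3$ from both ends of $P$. Distances are taken in the underlying graph of $G$.

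Color the switches with $O(1)$ colors so that switches of the same color are disjoint and have no arcs between them. Fix a color. Making the replacement at an active switch of this color preserves maximality, the first two vertices, and the set of active switches of this color. So the maximal paths split into classes, where a class with $t$ active switches has $2^t$ members. If a member is chosen with probability proportional to its weight, then
\begin{equation}\label{eq:bin}
\text{its order is a constant plus a }\operatorname{Bin}\big(t,\kappa/(1+\kappa)\big)\text{ random variable.}
\end{equation}

Fix $L$, and consider the $k$-paths with $|X_0|\le L$ and $F\ge\sqrt m$. Extend each to a maximal path. The added vertices lie in $Y$, so there are at most $L$ of them. By Lemma~\ref{lem:span}, all but $O_L(1)$ shortcuts give active switches, and $\Omega(\sqrt m)$ of these share a color. By \eqref{eq:bin}, the orders $k,\dots,k+L$ carry an $O_L(m^{-1/4})$ fraction of the weight of such a class. So there are $o(M)$ of these $k$-paths. Since $\PP(|X_0|>L)=O(1/L)$ and $F\le n$, we get $\E F=o(m)$. As $\Delta\le2n$, taking $b=2n$ in \eqref{eq:F} proves the first assertion.

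Now assume that $W=W_{\eta_1}$ satisfies $\|V\setminus W\|=o(m)$, and use Lemma~\ref{lem:B}. Let $\mathcal M$ be the set of maximal paths with first vertex $u\in W$ and second vertex in $A_1(u)$. After its first vertex, such a path avoids $A_{-1}(u)\cup A_0(u)$. By Lemma~\ref{lem:count} and \eqref{eq:start}, the weight of $\mathcal M$ is at most $(1+o(1))M$. Whp $X_0=\emptyset$ and $\xi\in\mathcal M$. Hence the members of $\mathcal M$ of order other than $k$ have weight $o(M)$. By \eqref{eq:bin}, they carry a constant fraction of the weight of every class with $t\ge1$. It follows that whp $\xi$ has no active switch.

By (P), a $k$-path meets each cell at most once, so no vertex of $W$ is a shortcut. By Lemma~\ref{lem:basic}(a), whp every vertex within distance $10$ of an end of $\xi$ is in $W$. When also $X_0=\emptyset$, every shortcut gives an active switch. Thus whp $F=0$, and \eqref{eq:F} with $b=1$ shows that whp $\Delta=0$.
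\end{proof}

\begin{lemma}\label{lem:extract}
Suppose that $\eta=o(1)$, that $\eta^{-2}=o(m)$, and that whp $\Delta\le\beta$. Then $\|V\setminus W_{\eta'}\|=O(\eta^{-2}\beta)$ for some $\eta'=o(1)$.
\end{lemma}
\begin{proof}
For $U\subseteq V$, let $U^*=U\cup\{v:\|N(v)\cap U\|>\eta\}$. Lemma~\ref{lem:basic}(c) gives $\|U^*\|=O(\|U\|/\eta)$. Call $\xi$ \emph{clean at $v$} if $v\in R_j\setminus(X^*\cup Z^*)$ for some $j$, and every $i$ with $|i-j|\le20$ satisfies
\[
4\le i\le k-2,\qquad R_i\text{ is $\eta$-normal},\qquad\|R_i\cap X^*\|\le\eta,\qquad\|R_i\cap Z^*\|\le\eta .
\]

\begin{claim}
There is $\eta'=o(1)$ such that $v\in W_{\eta'}$ whenever some $k$-path is clean at $v$.
\end{claim}
\begin{proof}
Let $w\in R_i\setminus(X^*\cup Z^*)$, and ignore sets of mass $O(\eta)$. Then $w$ has no neighbors in $X\cup Z$. Since $w$ is not deviant, it sends arcs to all of $R_{i+1}$ and has no other neighbors in later sets. By Lemma~\ref{lem:span}, the last neighbor of $w$ on $\xi$ has index at least $i$, whereas that of a vertex in $R_{i'}\setminus(X\cup Z)$ with $i'\le i-4$ has index at most $i-2$. Since $w$ is not deviant in the mirror sense, it has no neighbors among these vertices.

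Apply this description also to the vertices of $R_{i-3}$, $R_{i-2}$ and $R_{i-1}$. For $|i-j|\le15$, it shows that $\|E(w)\|$, taken with respect to the sets $R_i$, has average $O(\eta)$ over $w\in R_i\setminus(X^*\cup Z^*)$. Remove $X^*\cup Z^*$ and the vertices with $\|E(w)\|>\sqrt\eta$. We obtain an $O(\sqrt\eta)$-chain of radius $10$ with $A_i\subseteq R_{j+i}$, in which $A_{-3},\dots,A_1$ cover $N(v)$ up to mass $o(1)$.

In the bounded case nothing was removed, so $v\in A_0$. In the unbounded case, Lemma~\ref{lem:fit}(b) lets us move $v$ into some $A_i$ with $|i|\le2$.
\end{proof}

For a fixed $v$, the conditions involving $Z^*$ or the range of $i$ fail with probability $O(\eta^{-2}/m)=o(1)$. To see this, let $I=\{1,2,k-1,k\}$. By Lemma~\ref{lem:basic}(c), the underlying graph has $O(\theta^{-s})$ walks of any fixed length $s$ from $v$. Summing Lemma~\ref{lem:basic}(a) over these walks, the probability that $v$ has a neighbor on $\xi$ within $25$ positions of $I$ is $O(1/m)$. Outside this event, use
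\[
\mathbf 1_{w\in Z^*}\le\sum_{e\in I}\big(\mathbf 1_{w\in N(x_e)}+\eta^{-1}\|N(w)\cap N(x_e)\|\big).
\]
The same summation, now over walks ending at $x_e$, gives $\PP(v\in Z^*)=O(\eta^{-1}/m)$. It gives the same bound for the expected sum of $\|N(x_i)\cap Z^*\|$ over the $x_i$ within $20$ positions of a neighbor of $v$. Markov's inequality completes the estimate.

Since the $R_i$ are disjoint and have bounded mass, the other conditions exclude a set of mass $O(\eta^{-2}\Delta)$. By the claim, each $v\notin W_{\eta'}$ lies in this set whp. Taking expectations on the event $\Delta\le\beta$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
The first assertion of Lemma~\ref{lem:defect} and Lemma~\ref{lem:extract} give $\|V\setminus W_{\eta_1}\|=o(m)$ for some $\eta_1=o(1)$. The second assertion of Lemma~\ref{lem:defect} now applies, and a second use of Lemma~\ref{lem:extract} finishes the proof.
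\end{proof}

\section{Exact Results}\label{sec:exact}

In the bounded case, Lemma~\ref{lem:stab} leaves no exceptional vertices or arcs. In the unbounded case, we first show that the arcs within $W_\eta$ are correct, and then place the remaining vertices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W=W_\eta$ be given by Lemma~\ref{lem:stab}, and choose a maximal family of disjoint central cells. By Lemma~\ref{lem:unique}(b), every other vertex of $W$ fits one of them. Add it to that cell. By Lemma~\ref{lem:unique}(a), each cell gains mass $o(1)$. This partitions $W$ into \emph{parts}.

The set following a part $U$ in its original chain meets $W$. By Lemma~\ref{lem:unique}(b), it therefore agrees up to mass $o(1)$ with a part $U^+$. Define $U^-$ symmetrically. The same lemma gives $(U^+)^-=U$. Thus $U\mapsto U^+$ is a permutation, and each $(U^-,U,U^+)$ is a chain of radius $0$.

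In the bounded case, $W=V$, all parts have size $a$ or $a+1$, and the arcs between parts are exactly those from $U$ to $U^+$. By Lemma~\ref{lem:B}, some $k$-path has $Y=\emptyset$. It passes through $k$ consecutive parts of a cycle of length at least $m$, and every vertex has a neighbor among $x_1,\dots,x_{k-1}$. Hence there is just one cycle, and its length is $m$. So $G$ is not a counterexample. From now on, assume the unbounded case.

\begin{claim}\label{cl:arcs}
For vertices $u\in U$ and $v\in U'$ in different parts, $u\to v$ if and only if $U'=U^+$.
\end{claim}
\begin{proof}
Write $p(x,y)=\theta^{-2}\PP(x,y\in\xi)$. We show that $p(u,v)\ge1-o(1)$, and then that a violation of the claim makes $p(u,v)$ smaller than this.

Lemma~\ref{lem:visit} gives $p(x,y)=o(1)$ for distinct vertices in one part. With Lemma~\ref{lem:basic}(b), this yields $\E(|\xi\cap U|-1)^2=o(1)$, and likewise for $U'$. So whp $\xi$ meets any given part exactly once, and the average of $p$ over $U\times U'$ is $1+o(1)$.

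Let $\mathcal A$ be the set of $k$-paths that contain $u$ and miss $U'$. For each $u'\in U$, all but $o(\theta M)$ of them meet $U$ only in $u$ and avoid $E(u)\cup E(u')$. In those paths we can replace $u$ by $u'$. All the resulting paths are distinct and miss $U'$, so $|\mathcal A|=o(\theta M)$. Hence the average of $p(u,v')$ over $v'\in U'$ is at least $1-o(1)$. The same holds for $p(u',v)$ over $u'\in U$.

Take $u'\in U-u$ and $v'\in U'-v$. Let $g$ be $1$ on $u,v'$, be $-1$ on $u',v$, and be $0$ elsewhere. Taking $1+g(x)$ copies of each vertex $x$ gives a member of $\cG$ of order $n$, and so does taking $1-g(x)$ copies. Thus $\E\prod_{x\in\xi}(1\pm g(x))\le1$ for both signs. When we add these inequalities, the terms of odd degree cancel and the term of degree four is nonnegative. Therefore
\[
p(u,v')+p(u',v)\le p(u,v)+p(u',v')+p(u,u')+p(v,v').
\]
Averaging over $u'$ and $v'$ gives $p(u,v)\ge1-o(1)$.

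Now apply Lemma~\ref{lem:visit} to $U$ and $U'$ with $T=\{u,v\}$, and ignore its exceptional events. If $U'=U^+$ and $u\not\to v$, then the successor of $u$ on $\xi$ would be a second vertex in $U'$. So $p(u,v)=o(1)$. If $U'\ne U^+$ and $u\to v$, then $\xi$ meets $U\cup U^+\cup U'$ only in $u$ and $v$. Lemma~\ref{lem:basic}(d) then gives $p(u,v)\le4/9+o(1)$. Both cases are impossible.
\end{proof}

\begin{claim}
The parts form one cycle, of length $m$.
\end{claim}
\begin{proof}
Whp $\xi$ lies in $W$ and meets each of two given parts exactly once. So there is one cycle, and whp $\xi$ passes through $k$ consecutive parts. The length $\ell$ of the cycle thus satisfies $m\le\ell\le(1+o(1))m$. If $\ell>m$, then any $k$ parts omit mass at least $2-o(1)$. By \eqref{eq:secant}, the product of their sizes is at most $\kappa\Pi e^{-2+o(1)}=(e^{-1}+o(1))\Pi/a$. Summing over the $\ell$ starting parts contradicts \eqref{eq:M}.
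\end{proof}

Name the parts $V_i$, $i\in\mathbb Z_m$, in cyclic order.

\begin{claim}
Every vertex $v\notin W$ fits some $V_i$.
\end{claim}
\begin{proof}
Condition on $v\in\xi$. By Lemma~\ref{lem:basic}, whp $\xi-v\subseteq W$, the vertex $v$ is not an end, and no end of $\xi$ lies in the part of the predecessor or successor of $v$. By (P), each component of $\xi-v$ then follows the cycle through at least two parts. There are no arcs between the components, and together they have $m-2$ vertices. So they omit exactly one part $V_i$ between the two neighbors of $v$, and one part $V_{i'}$ between the ends of $\xi$.

The product of the sizes of the other parts is at most $\kappa^2\Pi e^{-2+o(1)}\le(1+o(1))\theta M/m$. Let $q$ be the probability that a random transversal has a center for $v$, and let $\nu_{i'}$ be the proportion of $V_{i'}$ adjacent to $v$. The probability of a center when $y_{i'}$ is ignored is at most $q+\nu_{i'}$, and that center is unique. Counting the paths through $v$ gives
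\[
(1-o(1))\theta M\le(1+o(1))\frac{\theta M}m\sum_{i'}(q+\nu_{i'}).
\]
Since $\sum\nu_{i'}=O(1)$, we have $q=1-o(1)$, and Lemma~\ref{lem:fit}(a) applies.
\end{proof}

Add each vertex of $V\setminus W$ to a part that it fits. The total added mass is $o(1)$, so consecutive triples of parts remain chains. The proof of Claim~\ref{cl:arcs} applies to the enlarged parts. Hence $G=\vec C_m[G_0,\dots,G_k]$ with $|G_i|=(1+o(1))n/m$, and again $G$ is not a counterexample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The case $n=k$ is trivial. For $n>k$, Theorem~\ref{thm:main} and \eqref{eq:count} show that an extremal graph has the form $\vec C_m[G_0,\dots,G_k]$ with extremal parts. It suffices to prove that the part sizes are balanced.

Suppose that two parts have sizes $p\ge q+2$. Then every part has size at least $p/2$, by Theorem~\ref{thm:main}. Changing these two sizes to $p-1$ and $q+1$ increases the first term of \eqref{eq:count} by at least $\frac12(p-q)(p/2)^{k-2}$.

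Write $f(t)=d_t\binom tk$ for the maximum count on $t$ vertices, with $d_t=1$ for $t<k$. Averaging shows that $d_t$ is nonincreasing. Deleting a vertex that lies in the fewest paths, or cloning one that lies in the most, gives
\[
f(p)-f(p-1)\le d_p\binom{p-1}{k-1},\qquad f(q+1)-f(q)\ge d_q\binom{q-1}{k-1}.
\]
So with extremal graphs in the new parts, the second term of \eqref{eq:count} decreases by at most $(p-q)p^{k-2}/(k-2)!$. For large $k$ this is less than the gain, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
If the largest transitive tournament in $G_i$ has order $\omega_i$, then the largest one in $\vec C_m[G_0,\dots,G_k]$ has order $\max_i(\omega_i+\omega_{i+1})$. So \eqref{eq:rec} follows from Theorem~\ref{thm:main} and \eqref{eq:count}.

Let $\varepsilon=m^{1-k}$, $s_j=\sum_{i=1}^j\varepsilon^i$ and $\lambda_\omega=I(\vec P_k,\cT_\omega)/k!$. Blowing up an extremal graph gives $f_\omega(n)\le\lambda_\omega n^k$, and Theorem~\ref{thm:all} gives $\lambda_\omega\le\varepsilon/(1-\varepsilon)$. The $j$-fold blow-up belongs to $\cT_{2^j}$ and has $s_jn^k$ $k$-paths.

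Put $h(t)=t+k^3t^2$, which is increasing on $[-2\varepsilon,2\varepsilon]$. We prove by induction on $j\ge0$ that
\begin{equation}\label{eq:support}
h(\lambda_\omega-s_j)\le2\varepsilon^{j+1}\big(\omega/2^j-1\big)\qquad\text{for all }\omega\ge1.
\end{equation}
At $\omega=2^j$ this gives $\lambda_{2^j}=s_j$. The case $j=0$ holds because $\lambda_1=0$ and $h(\lambda_\omega)\le2\varepsilon$. The case $\omega=1$, $j\ge1$ holds because $h(-s_j)\le-\varepsilon/2$.

Assume \eqref{eq:support} for $j$, and let $\omega\ge2$. Write $\avg$ for the average over $i\in\mathbb Z_m$. Taking a limit of extremal graphs, we find $\omega_i$ and $d_i$ with $\avg\omega_i\le\omega/2$, $\avg d_i=0$ and $|d_i|\le1/10$ such that
\begin{equation}\label{eq:limit}
\lambda_\omega\le m^{-k}e_k(1+d_0,\dots,1+d_k)+\varepsilon\avg\lambda_{\omega_i}(1+d_i)^k.
\end{equation}
By Maclaurin's inequality comparing $e_k$ with $e_2$, the first term is at most $\varepsilon(1-\avg d_i^2/k)$. Also $(1+d_i)^k\le1+kd_i+2^kd_i^2$. With $t_i=\lambda_{\omega_i}-s_j$, we obtain
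\[
\lambda_\omega-s_{j+1}\le\varepsilon\avg\Big(t_i+kt_id_i-\frac{d_i^2}{2k}\Big)\le\varepsilon\avg\Big(t_i+\frac{k^3t_i^2}2\Big)=:\tau.
\]
Since $|t_i|\le2\varepsilon$, we have $\tau^2\le4\varepsilon^2\avg t_i^2$. Hence $h(\tau)\le\varepsilon\avg h(t_i)$, strictly unless all $t_i$ vanish. The induction hypothesis now gives \eqref{eq:support} for $j+1$.

Finally, let $\omega=2^{j+1}$ and let $m^{j+1}$ divide $n$. An extremal graph has $\lambda_\omega n^k$ $k$-paths, so its own parts satisfy \eqref{eq:limit}, with equality there and in every subsequent step. This forces $t_i=d_i=0$ and $\omega_i=2^j$ for all $i$. The parts are therefore extremal graphs of equal order in $\cT_{2^j}$, and uniqueness follows by induction.
\end{proof}

\section{Shorter directed paths}\label{sec:short}

\begin{proof}[Proof of Proposition~\ref{prop}]
Let $D_n$ have vertex set $\mathbb Z_n$ and arcs $x\to x+1$ and $x\to x+2$. A walk of $k-1$ steps is an induced path if no two consecutive steps have length $1$ and the total length is at most $n-3$. Counting by the number $i$ of steps of length $1$ gives
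\[
\vec P_k(D_n)\ge n\sum_{i\ge2k+1-n}\binom{k-i}i .
\]
For $m\le n\le2m$, an iterated balanced blow-up has $2^{n-m-1}(3m-n)$ $k$-paths. The two counts compare as follows.
\[
\begin{array}{l|ccccc}
k&3&4&5&7&8\\
n&7&8&10&13&15\\\hline
D_n&21&32&70&182&390\\
\text{blow-up}&20&28&64&176&384
\end{array}
\]
For each of these pairs and every $j\ge0$, an iterated balanced blow-up on $nm^j$ vertices has parts of order $n$ at depth $j$. Replacing them by $D_n$ increases the count.
\end{proof}

\section{Conclusion}

For large $k$, Theorem~\ref{thm:T} interpolates between the $\vec T_3$-free problem of~\cite{CLP} and the unrestricted one. Doubling the permitted order of a transitive tournament from $2^j$ to $2^{j+1}$ adds exactly one level to the extremal graph.

The exact form of Conjecture~\ref{conj} is true for all large $k$ and false for $k=8$, and it would be interesting to find the last value for which it fails. The examples of Section~\ref{sec:short} gain only $O(n)$ paths, so they do not contradict the conjectured limiting value. That value remains open for small $k$, including $I(\vec P_4)=6/31$. Any proof for $k=4$ will have little room, since blow-ups of the $\vec T_4$-free graph $D_8$ already have limiting density $6/32$.

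\end{document}
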